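\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\C{\mathbb C}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newenvironment{pf}{\noindent\textit{Proof.} }{\hfill$\Box$\par\medskip}

\begin{document}

\title{A short proof of Langley's theorem on derivatives of meromorphic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of a theorem of Langley on meromorphic functions $f$ of finite
lower order for which $f'$ vanishes at all but finitely many zeros of $f''$.
The proof also shows that his restriction on the multiplicities of the poles is unnecessary.
MSC 2020: 30D35.
\end{abstract}

\section{Introduction}\label{intro}

The subject of this paper is the following result of Langley \cite[Theorem 1.2]{La14}.

\begin{thm}[\cite{La14}]\label{thmL}
Suppose that $f$ is meromorphic in $\C$ and of finite lower order, that $k \geq 2$, and that:\\
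(i) there is an upper bound for the multiplicities of the zeros of $f^{(k-1)}$;\\
(ii) $f^{(k-1)}$ vanishes at every zero of $f^{(k)}$, with finitely many exceptions;\\
(iii) for some $M>0$, each pole $\zeta$ of $f$ has multiplicity at most $M+|\zeta|^M$;\\
(iv) for every $\varepsilon>0$, only finitely many zeros $z$ of $f^{(k)}$ satisfy
$\varepsilon |z| < |f^{(k-2)}(z)| < |z|/\varepsilon$.\\
Then $f^{(k)} = Re^P$ for some rational function $R$ and polynomial $P$. Consequently the order
of $f$ is finite, and so are the number of poles of $f$ and the number of zeros of $f^{(k)}$.
\end{thm}

Conditions (i), (ii) and (iv) are automatic if $f^{(k)}$ has finitely many zeros. That case was
treated earlier in \cite{La09}, and is related to the Gol'dberg conjecture, since settled by
Yamanoi \cite{Yam}. As explained in \cite{La14}, some growth hypothesis is necessary, and
$f(z)=z-\tan z$ shows that (iv) cannot be dropped. On the other hand, the closing remark of
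\cite{La14} suggests that (iii) might not be essential, although the proof there depends on it.
The argument given here confirms this.

\begin{thm}\label{thm1}
Theorem \ref{thmL} is true, and remains true when hypothesis (iii) is omitted.
\end{thm}

This will be deduced from the next statement, which is \cite[Theorem 1.3]{La14} with (iii) removed.

\begin{thm}\label{thm2}
Suppose that $f$ is meromorphic in $\C$ and of finite lower order, and that (i) and (ii) hold
with $k=2$. Let $A$ be the set of finite non-zero asymptotic values of $f'$, and suppose that,
for some $\kappa>0$, every zero $a$ of $f''$ of sufficiently large modulus satisfies
\begin{equation}\label{hyp}
|f(a)-\alpha a| \geq \kappa |a| \quad \text{for all } \alpha \in A .
\end{equation}
Then $f''=Re^P$ for some rational function $R$ and polynomial $P$.
\end{thm}

To obtain Theorem \ref{thm1}, recall that differentiation preserves finiteness of the lower order,
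so that on replacing $f$ by $f^{(k-2)}$ it may be assumed that $k=2$. By (ii) the function $f'$
has finitely many critical values, and so $A$ is finite (see Lemma \ref{lemBE}).
Choose $\varepsilon>0$ with $2\varepsilon \leq |\alpha| \leq 1/\varepsilon - \varepsilon$ for all
$\alpha \in A$. Then (iv) gives (\ref{hyp}) with $\kappa=\varepsilon$, and Theorem \ref{thm2}
applies. The last assertion of Theorem \ref{thmL} follows, since (i) and (ii) exclude
$f^{(k)} \equiv 0$.

The idea of the proof of Theorem \ref{thm2} is as follows. If $h=zf'''/f''$ is transcendental,
then there are points $z_n \to \infty$ at which $h$ is bounded and $zh'$ is large. The branch of
the inverse of $f'$ at $z_n$ is expanded in the variable $\log (w-b)$, where $b$ is its nearest
singularity. If the radii of convergence stay bounded, then the branch meets a second singularity,
and the two singularities impose incompatible conditions on $f(z_n)/z_n$. If the radii tend to
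infinity, then Liouville's theorem shows that the branch returns to itself after one circuit
around $b$, and this is also impossible.

Both this proof and that of \cite{La14} start from the Bergweiler--Eremenko theorem and the
classification of isolated singularities of the inverse function. Two further ingredients are
taken from \cite{La14}: the function $h$, and the idea of comparing the values of $f(z)/z$ near two
singularities joined by a short path \cite[Lemma 4.3]{La14}. Everything else needed here comes
from the Koebe--Bieberbach estimates and elementary function theory. In particular, poles are never
counted, and no use is made of the quasiconformal mappings, harmonic measure estimates, Cartan's
lemma, $\cos \pi\lambda$ theorem, Lewis--Rossi--Weitsman theorem or Wiman--Valiron theory
employed in \cite{La14}.

\section{Lemmas needed for Theorem \ref{thm2}}\label{lemmas}

Write $B(a,r)$ for the open disc of centre $a$ and radius $r$, with $B(a,\infty)=\C$.
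The first lemma consists of Bieberbach's inequality and Koebe's one-quarter theorem.

\begin{lem}[\cite{Dur}, Chapter 2]\label{lemK}
If $\chi$ is analytic and univalent on $B(t,r)$, then $|\chi''(t)/\chi'(t)| \leq 4/r$, and the
image of $\chi$ contains $B(\chi(t), r|\chi'(t)|/4)$.
\end{lem}

The second is a variant of the classical fact that Julia exceptional functions have no asymptotic
values; compare Lehto and Virtanen \cite{LV}, and Lappan's normality criterion \cite{Lap}.

\begin{lem}\label{lemN}
Let $h$ be transcendental and meromorphic in $\C$, and suppose that $h \to \infty$ along some path
tending to infinity. Then there exist $z_n \to \infty$ such that
\begin{equation}\label{zn}
|h(z_n)| \leq 2, \qquad z_n h'(z_n) \to \infty .
\end{equation}
\end{lem}

\begin{pf}
If not, there is $C>0$ such that $|zh'(z)| \leq C$ for all large $z$ with $|h(z)| \leq 2$.
Since $h$ is transcendental, there exist $a_n \to \infty$ with $|h(a_n)| \leq 1$. Put
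$h_n(\zeta)=h(a_n\zeta)$, and let $\Delta$ be a disc of diameter less than $1/(2C)$ lying in
$|\zeta|>1/2$. For large $n$ we have $|h_n'| \leq 2C$ at all points of $\Delta$ where $|h_n| \leq 2$.
Integration along line segments shows that either $|h_n|>1$ throughout $\Delta$, or $|h_n|<2$
throughout $\Delta$. Hence a subsequence of $(h_n)$ converges locally uniformly on $|\zeta|>1/2$,
in the spherical metric, and the limit $H$ is meromorphic because $|H(1)| \leq 1$.
For each $s>1$ the given path meets the circle $|z|=s|a_n|$ for all large $n$, so $H$ has a pole
on $|\zeta|=s$. This gives uncountably many poles, a contradiction.
\end{pf}

\section{Critical points and asymptotic values}\label{critical}

In this section $F$ is a transcendental meromorphic function in $\C$, of finite lower order and
with finitely many critical values. The following standard result rests on the
Denjoy--Carleman--Ahlfors theorem. It is due to Bergweiler and Eremenko for finite order and to
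Hinchliffe in general; see also \cite[Theorem 1.2]{La19} for this formulation.

\begin{lem}[\cite{BE,Hin}]\label{lemBE}
The inverse function $F^{-1}$ has finitely many transcendental singularities. In particular, $F$
has finitely many asymptotic values.
\end{lem}

Let $S$ be the finite set consisting of $0$ and the finite critical and asymptotic values of $F$.
Then $F : F^{-1}(\C \setminus S) \to \C \setminus S$ is a covering map. Fix $\delta>0$ such that the
discs $B(b,3\delta)$, $b \in S$, are pairwise disjoint, and call a component $U$ of
$F^{-1}(B(b,3\delta))$ a \textit{component over $b$}. By \cite[p.~287]{Nev}, each such $U$ is of one
of two types.

\medskip\noindent
\textit{Algebraic:} there are an integer $m \geq 1$ and a conformal map $\chi$ of $B(0,1)$ onto $U$
with $F(\chi(v)) = b+3\delta v^m$.

\smallskip\noindent
\textit{Logarithmic:} there is a conformal map $\chi$ of the half-plane ${\rm Re}\, t<0$ onto $U$
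with $F(\chi(t)) = b+3\delta e^t$.

\medskip\noindent
By Lemma \ref{lemBE} there are finitely many logarithmic components. Call $U$ \textit{regular} if it
is algebraic with $m=1$, and \textit{singular} otherwise. It is clear from these formulas that if $F$
maps a closed curve in $U$ exactly once around a circle centred at $b$, then $U$ is regular.
The same classification and the same observation apply to $1/(F-b)$ on the components of
$\{ z : |F(z)-b|>r \}$, provided that $S \subseteq B(b,r)$; here a regular component is one containing
a simple pole of $F$.

\begin{lem}\label{lemC}
Let $W$ be entire, and let $\psi$ be a power series about $0$, with radius of convergence
$K \in (0,\infty)$, such that $F \circ \psi = W$. Then there exist $\tau$ with $|\tau|=K$ and
$W(\tau) \in S$, and a singular component over $W(\tau)$ which contains $\psi(t)$ for all
$t \in B(0,K)$ close to $\tau$.
\end{lem}

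\begin{pf}
Let $\tau$ be a singular point of $\psi$ with $|\tau|=K$. Let $B=B(W(\tau),3\delta)$ if
$W(\tau) \in S$, and otherwise let $B$ be a disc about $W(\tau)$ which does not meet $S$. For small
$\varepsilon>0$ the function $\psi$ maps the convex set $B(\tau,\varepsilon) \cap B(0,K)$ into one
component $U$ of $F^{-1}(B)$. If $F$ mapped $U$ conformally onto $B$, then $(F|_U)^{-1} \circ W$ would
continue $\psi$ analytically to $B(\tau,\varepsilon)$. Hence $W(\tau) \in S$ and $U$ is singular.
\end{pf}

Now set $h(z)=zF''(z)/F'(z)$. If $\psi$ is analytic and $F(\psi(t))=b+ce^t$ with $c \neq 0$, then
differentiation, followed by logarithmic differentiation, gives
\begin{equation}\label{ident}
F'(\psi(t))\,\psi'(t) = ce^t, \qquad
h \circ \psi = \frac{\psi}{\psi'} \left( 1-\frac{\psi''}{\psi'} \right) .
\end{equation}
The use of Koebe's theorem in such a logarithmic variable goes back to Eremenko and
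Lyubich~\cite{EL}.

\begin{lem}\label{lemP}
There is a path tending to infinity on which $h \to \infty$.
\end{lem}

\begin{pf}
Suppose first that there is no logarithmic component over any $b \in S$. Choose
$w_0 \in \C \setminus S$ with $F^{-1}(w_0)$ infinite. Since $F^{-1}(\C \setminus S)$ is connected, the
fundamental group of $\C \setminus S$ acts transitively on $F^{-1}(w_0)$. This group is generated by
loops $\sigma_b$ going once around the points $b \in S$, and the cycles of $\sigma_b$ correspond to
the components over $b$, their lengths being the integers $m$. Thus all cycles are finite.

At this point we use one further assumption, which is in force from now on and which is hypothesis
(ii) when $F=f'$: \textit{all but finitely many zeros of $F'$ are zeros of $F$.} It implies that each
$\sigma_b$ with $b \neq 0$ moves only finitely many points. One of the infinitely many cycles of
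$\sigma_0$ is therefore fixed pointwise by all the other generators, contrary to transitivity.

Hence there is a logarithmic component $U$ over some $b \in S$, with its map $\chi$. Since $U$ contains
no $b$-points of $F$, we have $\chi(-s) \to \infty$ as $s \to +\infty$. Fix $z_0 \notin U$.
Lemma \ref{lemK}, applied on $B(-s,s)$, gives $|\chi''(-s)/\chi'(-s)| \leq 4/s$ and, for large $s$,
$$
s|\chi'(-s)| \leq 4|\chi(-s)-z_0| \leq 8|\chi(-s)| .
$$
By (\ref{ident}) it follows that $|h(\chi(-s))| \geq (s-4)/8$ for large $s$.
\end{pf}

\section{Proof of Theorem \ref{thm2}: first part}\label{first}

Let $f$ satisfy the hypotheses of Theorem \ref{thm2}, and put $F=f'$ and $h=zf'''/f''$. If $h$ is
rational, then $f''$ has finitely many zeros and poles, so that $f''=Re^P$ with $R$ rational and $P$
entire; moreover $P'$ is rational, so $P$ is a polynomial. It therefore suffices to derive a
contradiction from the assumption that $h$ is transcendental. In this case $F$ is transcendental and,
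by (ii), all of Section \ref{critical} applies. Since $A$ is finite, $\kappa$ may be decreased so
that $\kappa \leq |\alpha|$ for all $\alpha \in A$.

The next lemma describes $f$ on the singular components. For logarithmic components it is a form of
an estimate from \cite{La09}, quoted as \cite[Lemma 3.1]{La14}.

\begin{lem}\label{lemE}
There is $C>0$ such that, with $E(z)=C(1+1/|F'(z)|)$, the following holds. Let $z$ be a point of
sufficiently large modulus in a singular component $U$ over $b \in S$, with $|F(z)-b|<\delta$ and
$F'(z) \neq 0$.\\
(a) If $b \neq 0$, then $b \in A$ and $|f(z)-bz| \leq E(z)$.\\
(b) If $b=0$, then $|f(z)-\alpha z| \geq \kappa |z| - E(z)$ for all $\alpha \in A$.\\
Neither $C$ nor the lower bound required of $|z|$ depends on $U$.
\end{lem}

\begin{pf}
Suppose first that $U$ is logarithmic, and put $G(t)=f(\chi(t))-b\chi(t)$. Then
$G'(t)=3\delta e^t \chi'(t)$, so Lemma \ref{lemK} gives $|G''(t)/G'(t)-1| \leq 4/|{\rm Re}\, t|$.
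Integration yields
$$
|G'(t-s)| \leq |G'(t)|\, e^{-s}(1+s)^4 \qquad ({\rm Re}\, t \leq -1, \; s \geq 0).
$$
Thus $G(t-s)$ has a finite limit $\ell$ as $s \to +\infty$, and $|G(t)-\ell| \leq C_1|G'(t)|$ with $C_1$
an absolute constant. The limit does not depend on $t$: indeed $|G''/G'| \leq 5$ on
${\rm Re}\, t \leq -1$, so that for $t,t'$ in this half-plane
$$
|G(t'-s)-G(t-s)| \leq |t'-t|\, e^{5|t'-t|}\, |G'(t-s)| \to 0 .
$$
Now $z=\chi(t)$ with ${\rm Re}\, t < -\log 3 < -1$, and $G'(t)=(F(z)-b)^2/F'(z)$ by (\ref{ident}). Hence
$$
|f(z)-bz| \leq |\ell| + C_1\delta^2/|F'(z)| .
$$
This gives (a) and (b), since $b$ is an asymptotic value of $F$ and there are only finitely many
logarithmic components.

Suppose next that $U$ is algebraic, so that $m \geq 2$ and $a=\chi(0)$ is a zero of $f''$. The part of
$U$ where $|F-b| \leq \delta$ is compact, so any finite number of these components may be disregarded.
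By the hypotheses it may therefore be assumed that $b=0$, that $a$ satisfies (\ref{hyp}), and that
$m \leq N$, where $N$ is the bound in (i). Then $z=\chi(v)$ with $|v| \leq 3^{-1/N}$. On the segment
$[0,v]$ Lemma \ref{lemK} gives $|\chi''/\chi'| \leq 4/(1-3^{-1/N})$, and so
$$
|\chi'(u)| \leq C_2|\chi'(v)| \leq 3\delta N C_2/|F'(z)| \qquad (u \in [0,v]),
$$
where $C_2$ depends only on $N$. Thus $a$ is joined to $z$ by a path of length at most
$3\delta N C_2/|F'(z)|$, on which $|f'|<3\delta$. It follows that $z-a$ and $f(z)-f(a)$ are both
$O(1/|F'(z)|)$, uniformly in $U$, and (b) is a consequence of (\ref{hyp}).
\end{pf}

Lemmas \ref{lemP} and \ref{lemN} provide points $z_n \to \infty$ satisfying (\ref{zn}). The inverse of
$F$ will be rescaled at these points, in the spirit of Zalcman's lemma \cite{Zal}. Subsequences will
be taken without change of notation.

Non-zero zeros and poles of $F'$ are poles of $h$, so $F$ is analytic and univalent near $z_n$. Let
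$\phi_n$ be the local inverse taking $w_n=F(z_n)$ to $z_n$. Its Taylor series about $w_n$ has finite
radius of convergence, since otherwise $\phi_n$ would be entire and injective, and $F$ would be linear.
Lemma \ref{lemC}, with $W(t)=w_n+t$, gives a point $b \in S$ on the circle of convergence, and a
singular component $U_n$ over $b$ which contains $\phi_n(w)$ for all $w$ close to $b$ in the disc of
convergence. It may be assumed that $b$ does not depend on $n$. Put
$$
c_n = w_n-b \neq 0, \qquad \psi_n(t)=\phi_n(b+c_ne^t).
$$
Then $\psi_n(0)=z_n$, and $\psi_n$ is analytic on the convex domain
$$
L=\{ t : |e^t-1|<1, \; |{\rm Im}\, t|<\pi/2 \} = \{ x+iy : |y|<\pi/2, \; x<\log (2\cos y) \},
$$
which contains $(-\infty,0]$ and $B(0,\log 2)$. Moreover,
\begin{equation}\label{ray}
\psi_n(x) \in U_n \quad \text{if } x \leq 0 \text{ and } |c_n|e^x<\delta ,
\end{equation}
because $\psi_n((-\infty,x])$ is then a connected subset of $F^{-1}(B(b,\delta))$ which meets $U_n$.

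Let $K_n$ be the radius of convergence of the Taylor series of $\psi_n$ about $0$. It may be assumed
that $K_n \to K \in [\log 2,\infty]$. Since $L \cap B(0,K_n)$ is connected, $\psi_n$ extends analytically
to $D_n=L \cup B(0,K_n)$, and there
\begin{equation}\label{lift}
F(\psi_n(t)) = b+c_ne^t .
\end{equation}
In particular, $\psi_n$ is univalent on every disc in $D_n$ of radius at most $\pi$. Each compact subset
of $D=L \cup B(0,K)$ lies in $D_n$ for large $n$, so by Lemma \ref{lemK} the functions $\psi_n''/\psi_n'$
are locally uniformly bounded on $D$. Write
\begin{equation}\label{resc}
\psi_n = z_n+\rho_n\Psi_n, \qquad \rho_n=\psi_n'(0), \qquad \Psi_n(0)=0, \qquad \Psi_n'(0)=1 .
\end{equation}
By integration, $\log |\Psi_n'|$ and $\Psi_n$ are locally uniformly bounded as well. Hence it may be
assumed that $\Psi_n \to \Psi$ locally uniformly on $D$, where $\Psi$ is analytic and $\Psi'$ has no zeros.

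\begin{lem}\label{lemR}
We have $\rho_n=o(|z_n|)$ and $\Psi''(0)=1$.
\end{lem}

\begin{pf}
By (\ref{ident}) and (\ref{resc}),
$$
h \circ \psi_n = \left( \frac{z_n}{\rho_n}+\Psi_n \right) \frac{1}{\Psi_n'}
\left( 1-\frac{\Psi_n''}{\Psi_n'} \right).
$$
If $z_n/\rho_n$ were bounded along a subsequence, then the corresponding functions $h \circ \psi_n$ would
be uniformly bounded near $0$. By Cauchy's estimate $z_nh'(z_n)=(z_n/\rho_n)(h \circ \psi_n)'(0)$ would
then be bounded along that subsequence, contradicting (\ref{zn}). Thus $z_n/\rho_n \to \infty$. Since
$h(z_n)=(z_n/\rho_n)(1-\Psi_n''(0))$ is bounded, it follows that $\Psi_n''(0) \to 1$.
\end{pf}

\section{Completion of the proof of Theorem \ref{thm2}}\label{completion}

There are two cases, and each leads to a contradiction.

\medskip\noindent
\textit{Case 1: $K<\infty$.}
For large $n$, Lemma \ref{lemC} gives $\tau_n$ with $|\tau_n|=K_n$ and $b'=b+c_ne^{\tau_n} \in S$, and a
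singular component $V_n$ over $b'$ which contains $\psi_n(t)$ for all $t \in B(0,K_n)$ close to $\tau_n$.
Evidently $b' \neq b$. It may be assumed that $b'$ is independent of $n$ and that $\tau_n \to \tau$,
so that $|\tau|=K$ and
$$
c_n \to c=(b'-b)e^{-\tau} \neq 0 .
$$
Fix $t_1<0$ with $|c|e^{t_1}<\delta$. Fix also a disc $\Delta$ centred at $\tau$ on which
$|b+ce^t-b'|<\delta/2$, and a point $t_2 \in \Delta \cap B(0,K)$. For large $n$ we then have
\begin{equation}\label{two}
\psi_n(t_1) \in U_n, \quad |F(\psi_n(t_1))-b|<\delta, \qquad
\psi_n(t_2) \in V_n, \quad |F(\psi_n(t_2))-b'|<\delta .
\end{equation}
For $t_1$ this follows from (\ref{ray}). For $t_2$ it holds because $\psi_n(\Delta \cap B(0,K_n))$ is a
connected subset of $F^{-1}(B(b',\delta))$ which meets $V_n$.

Let $j \in \{1,2\}$ and $\zeta_n=\psi_n(t_j)$. The segment $[0,t_j]$ is a fixed compact subset of $D$, so
(\ref{ident}), (\ref{lift}), (\ref{resc}) and Lemma \ref{lemR} give
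\begin{align*}
\zeta_n-z_n &= \rho_n\Psi_n(t_j) = o(|z_n|), \\
f(\zeta_n)-f(z_n) &= \rho_n \int_0^{t_j} (b+c_ne^t)\Psi_n'(t)\,dt = o(|z_n|), \\
1/F'(\zeta_n) &= \rho_n\Psi_n'(t_j)/(c_ne^{t_j}) = o(|z_n|).
\end{align*}
By (\ref{two}), Lemma \ref{lemE} applies at both points $\psi_n(t_j)$, and these estimates transfer its
conclusions to $z_n$ with an error $o(|z_n|)$. Write $\{b,b'\}=\{\alpha,\beta\}$ with $\alpha \neq 0$.
Part (a) shows that $\alpha \in A$ and
$$
f(z_n)/z_n \to \alpha .
$$
If $\beta \neq 0$, then (a) also gives $f(z_n)/z_n \to \beta \neq \alpha$. If $\beta=0$, then (b) gives
$|f(z_n)/z_n-\alpha| \geq \kappa-o(1)$. Both are impossible.

\medskip\noindent
\textit{Case 2: $K=\infty$.}
Here $\Psi$ is entire, and Lemma \ref{lemK}, applied to $\psi_n$ on discs of radius $\pi$, shows that
$|\Psi''/\Psi'| \leq 4/\pi$ on $\C$. By Liouville's theorem and Lemma \ref{lemR} we have
$\Psi''/\Psi' \equiv 1$, and so
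$$
\Psi(t)=e^t-1 .
$$
Hurwitz' theorem gives $\omega_n \to 2\pi i$ with $\Psi_n(\omega_n)=0$, that is, $\psi_n(\omega_n)=z_n$.
Then $e^{\omega_n}=1$ by (\ref{lift}), and hence $\omega_n=2\pi i$ for large $n$. Since $F$ is univalent
near $z_n$, it follows from (\ref{lift}) that $\psi_n(t+2\pi i)=\psi_n(t)$ near $t=0$, and therefore
throughout $B(0,K_n) \cap B(-2\pi i,K_n)$. Thus, for each fixed real $x$ and all large $n$, the curve
$$
\Gamma_n(y)=\psi_n(x+iy), \qquad 0 \leq y \leq 2\pi ,
$$
is closed, and $F$ maps it exactly once around the circle $|w-b|=|c_n|e^x$.

It may be assumed that either $(c_n)$ is bounded or $c_n \to \infty$. In the first event choose $x<0$
with $|c_n|e^x<\delta$ for all $n$. Then $\Gamma_n$ lies in $U_n$ by (\ref{ray}), so $U_n$ is regular,
contrary to its choice. In the second event take $x=0$ and fix $r$ with $S \subseteq B(b,r)$. For large
$n$ the curve $\Gamma_n$ lies in a component of $\{ z : |F(z)-b|>r \}$, which must be regular and so
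contains a simple pole of $F$. But $F=f'$ has no simple poles. This proves Theorem \ref{thm2}.
\hfill$\Box$

\bigskip\noindent
\textit{Remark.} The only fact used about the multiplicities of the poles is that no pole of $f'$ is
simple. The growth of $f$ enters only through Lemma \ref{lemBE}. Hence Theorem \ref{thm2} remains true
if the assumption of finite lower order is replaced by the assumption that the inverse of $f'$ has
finitely many transcendental singularities over finite values.

\end{document}
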